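\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\real}{\mathbb{R}}
\newcommand{\ints}{\mathbb{Z}}
\newcommand{\proj}{\mathbf{P}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\bdy}{\partial(\Gamma,\mathcal{P})}
\newcommand{\eps}{\epsilon}
\newcommand{\Drel}{\textup{(D$^\lambda_{\mathrm{rel}}$)}}
\newcommand{\Dlpm}{\textup{(D$^\lambda_\pm$)}}
\newcommand{\Dlm}{\textup{(D$^\lambda_-$)}}
\newcommand{\Dlp}{\textup{(D$^\lambda_+$)}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
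\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\title[Sharp eigenvalue criteria for relative domination]{Sharp eigenvalue criteria for relatively dominated representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhu characterized the semisimple relatively dominated representations into $\SL(d,\real)$ by exponential bounds on eigenvalue ratios together with two conditions on the peripheral subgroups. We sharpen this in two directions.

First, if the peripheral subgroups diverge to unique, uniformly transverse limits, then it is enough for $\lambda_1/\lambda_2$ to be bounded away from $1$ on loxodromic elements. No growth of the gap, no upper bound and no semisimplicity is required. Second, we determine the dimensions in which the exponential bounds alone characterize semisimple relatively dominated representations: they do so for $d\le 3$, and fail to do so for every $d\ge4$.
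\end{abstract}

\maketitle

\section{Introduction}

Relatively dominated representations, defined by Zhu \cite{Zhu21}, are a higher-rank counterpart of geometrically finite groups. By work of Zhu--Zimmer \cite{ZZ1} they coincide with the relatively asymptotically embedded representations of Kapovich--Leeb \cite{KL}, and they are now often called relatively Anosov. Without cusps they are the Anosov representations, and a single inequality detects them: exponential growth of a singular value gap \cite{KLP,BPS} or, by Kassel--Potrie \cite{KP}, of an eigenvalue gap.

Let $\Gamma$ be non-elementary and hyperbolic relative to $\Pc$. Write $|\cdot|_c$ for the cusped word-length and $|\cdot|_{c,\infty}$ for its stable version. For $\rho\colon\Gamma\to\SL(d,\real)$, $d\ge2$, the relative forms of these inequalities ask for $C\ge1$ such that, for all $\gamma\in\Gamma$,
\begin{align*}
\text{(D$-$)}\quad&\log\tfrac{\sigma_1}{\sigma_2}(\rho(\gamma))\ge C^{-1}|\gamma|_c-C, &
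\text{(D$+$)}\quad&\log\tfrac{\sigma_1}{\sigma_d}(\rho(\gamma))\le C|\gamma|_c+C,\\
\Dlm\quad&\log\tfrac{\lambda_1}{\lambda_2}(\rho(\gamma))\ge C^{-1}|\gamma|_{c,\infty}, &
\Dlp\quad&\log\tfrac{\lambda_1}{\lambda_d}(\rho(\gamma))\le C|\gamma|_{c,\infty}.
\end{align*}
Here $\sigma_i$ and $\lambda_i$ are the singular values and the moduli of the eigenvalues, in decreasing order. Building on work of Tsouvalas \cite{Tso}, Zhu \cite[Th.\,B]{Zhu23} proved that a \emph{semisimple} $\rho$ is $P_1$-dominated relative to $\Pc$ (below simply {\bf dominated}) if and only if it satisfies \Dlpm{} and its peripheral subgroups have unique limits and are uniformly transverse. We ask how much of \Dlpm{} is needed here, and whether the peripheral conditions are needed at all.

We use the peripheral conditions in the following form.
\begin{itemize}
\item[(UL)] For each $P\in\Pc$, the matrices $\rho(p)$ converge projectively to a matrix of rank one as $p\to\infty$ in $P$.
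\end{itemize}
This is Zhu's unique limits condition together with the requirement that $\frac{\sigma_1}{\sigma_2}\to\infty$ on $\rho(P)$. That requirement is automatic under the hypotheses of his theorem, and is indispensable in general (Remark \ref{rmk:sharp}).

Let $x_P\in\bdy$ be the point fixed by $P$, and let $\xi(x_P)$ and $\xi^*(x_P)$ be the image and kernel of the limit in (UL). Equivariance then defines $\xi$ and $\xi^*$ on the set $Z$ of all parabolic points. If $\Pc=\varnothing$, we instead let $Z$ consist of the fixed points of the conjugates of any one loxodromic element, and let $\xi,\xi^*$ be the corresponding attracting lines and hyperplanes; these exist under condition (G) below. Fix a metric $d_\infty$ on $\bdy$.
\begin{itemize}
\item[(UT)] For every $\eps>0$, the angle $\angle(\xi(x),\xi^*(y))$ is bounded away from $0$ over all $x,y\in Z$ with $d_\infty(x,y)\ge\eps$.
\item[(CT)] For each $P\in\Pc$, the same holds for those pairs in which $x$ or $y$ equals $x_P$.
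\end{itemize}
Condition (UT) is uniform transversality, expressed on the Bowditch boundary. Condition (CT) asks for it only at finitely many cusps, and is vacuous if $\Pc=\varnothing$.

Finally, let $|\cdot|_{\Pc,\infty}$ be the stable length for the word metric in which all elements of the subgroups $P\in\Pc$ count as generators. The following are successively weaker than \Dlm.
\begin{itemize}
\item[\Drel] There is $\mu>0$ with $\log\frac{\lambda_1}{\lambda_2}(\rho(\gamma))\ge\mu|\gamma|_{\Pc,\infty}$ for all $\gamma\in\Gamma$.
\item[(G)] There is $\mu>0$ with $\log\frac{\lambda_1}{\lambda_2}(\rho(\gamma))\ge\mu$ for all loxodromic $\gamma\in\Gamma$.
\end{itemize}

\begin{introthm}\label{thm:A}
For any representation $\rho\colon\Gamma\to\SL(d,\real)$, the following are equivalent:
\begin{enumerate}[\upshape(1)]
\item $\rho$ is $P_1$-dominated relative to $\Pc$;
\item $\rho$ satisfies \textup{(G)}, \textup{(UL)} and \textup{(UT)};
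\item $\rho$ satisfies \Drel, \textup{(UL)} and \textup{(CT)}.
\end{enumerate}
\end{introthm}

Each of (2) and (3) removes semisimplicity and \Dlp{} from Zhu's theorem and weakens \Dlm. For $\Pc=\varnothing$, (3) is the criterion of Kassel--Potrie. In (2) the gap is not required to grow at all, and one cannot go further and ask only that $\lambda_1>\lambda_2$ (Example \ref{eg:torus}).

The same improvement applies to the characterization by limit maps in \cite[Th.\,C]{Zhu23}. We call a pair of limit maps {\bf dynamics-preserving} if it takes the attracting point of each loxodromic to the attracting line and hyperplane of its image, and if (UL) holds with limits given by these maps.

\begin{introcor}\label{cor:B}
A representation is dominated if and only if it satisfies \textup{(G)} and admits continuous, equivariant, transverse, dynamics-preserving limit maps from $\bdy$ to $\proj(\real^d)$ and $\proj(\real^{d*})$.
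\end{introcor}

To our knowledge this is new even for hyperbolic groups, where the theorem of Gu\'eritaud--Guichard--Kassel--Wienhard \cite[Th.\,1.7]{GGKW} requires $\frac{\lambda_1}{\lambda_2}\to\infty$.

Zhu--Zimmer \cite{ZZ2} showed that domination passes from $\rho$ to its semisimplification $\rho^{ss}$, but not conversely. They asked for a finer equivalence relation on representations which does preserve it. Our proof supplies one.

\begin{introcor}\label{cor:C}
A representation $\rho$ is dominated if and only if $\rho^{ss}$ is dominated, $\rho$ satisfies \textup{(UL)}, and $\|\rho(p)\|/\|\rho^{ss}(p)\|$ is bounded on each $P\in\Pc$. In particular, domination depends only on $\rho^{ss}$ and the conjugacy classes of the restrictions $\rho|_P$.
\end{introcor}

The exact relative analogue of the Kassel--Potrie theorem would have no peripheral conditions. For semisimple representations its validity turns out to depend on the dimension.

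\begin{introthm}\label{thm:D}
Let $d\le3$. A semisimple representation $\rho\colon\Gamma\to\SL(d,\real)$ is $P_1$-dominated relative to $\Pc$ if and only if it satisfies \Dlpm.
\end{introthm}

\begin{introthm}[Example \ref{eg:four}]\label{thm:E}
Let $\Gamma$ be free on $\mathsf u,\mathsf t$ and let $\Pc=\{\langle\mathsf u\rangle\}$. For every $d\ge4$ there is a semisimple representation $\Gamma\to\SL(d,\real)$, irreducible if $d=4$, which satisfies \textup{(D$\pm$)}, \Dlpm{} and \textup{(UL)}, and has $\xi(x)\oplus\xi^*(y)=\real^d$ for all distinct parabolic points $x,y$, but is not dominated.
\end{introthm}

In particular (CT) cannot be relaxed to pointwise transversality in Theorem \ref{thm:A}. We also show that (UL) does not follow from (D$\pm$) for irreducible representations (Example \ref{eg:five}), and that Theorem \ref{thm:D} fails for $d=3$ without semisimplicity, even under (D$\pm$) (Example \ref{eg:affine}).

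The proof of Theorem \ref{thm:A} goes through almost multiplicativity of norms along geodesics. This property was related to domination for planar cocycles in \cite{BKM}. Given it, a failure of divergence produces an idempotent limit matrix of rank at least two, which (G) forbids. To treat reducible representations we also use the methods of Abels--Margulis--Soifer \cite{AMS} and Benoist \cite{Ben} for products of proximal matrices. The proof of Theorem \ref{thm:D} is topological: along a path in the Cayley graph near a cusp, the flags of singular directions are confined by the attracting flags of loxodromic elements.

\subsection*{Organization}
\S\ref{sec:prelim} contains preliminaries, and \S\ref{sec:am} studies almost multiplicative representations. Theorem \ref{thm:A} and its corollaries are proved in \S\ref{sec:gaps}, and Theorem \ref{thm:D} in \S\ref{sec:three}. The examples are in \S\ref{sec:eg}.

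\section{Preliminaries}\label{sec:prelim}

We write $f\lesssim g$ if $f/g$ is bounded above, and $f\asymp g$ if $f\lesssim g\lesssim f$.

\subsection{Relatively hyperbolic groups}
We refer to \cite{Bow,GM,Osin} for the facts recalled here. Throughout, $\Gamma$ is finitely generated, non-elementary, and hyperbolic relative to a finite, possibly empty, collection $\Pc$ of finitely generated infinite subgroups. Fix a finite symmetric generating set $S$ containing generators of each $P\in\Pc$. The {\bf cusped space} $X$ is the Cayley graph with a combinatorial horoball attached along each left coset of each $P\in\Pc$. It is proper and hyperbolic, and $|\gamma|_c=d_X(\id,\gamma)$. Its boundary is $\bdy$, and we extend $d_\infty$ to the compact space $\overline\Gamma=\Gamma\cup\bdy$.

We write $\gamma_n\to(x,y)$ if $\gamma_n\to x\in\bdy$ and $\gamma_n^{-1}\to y\in\bdy$. In that case $\gamma_nz_n\to x$ whenever $z_n\in\overline\Gamma$ does not accumulate at $y$. If moreover $x\ne y$, then for large $n$ the element $\gamma_n$ is loxodromic, the paths $\bigcup_k\gamma_n^k[\id,\gamma_n]$ are uniform quasigeodesics, and $|\gamma_n|_{c,\infty}=|\gamma_n|_c+O(1)$. Every boundary point $x$ is either parabolic, i.e.\ a translate of some $x_P$, or {\bf conical}, meaning that there is a sequence $\gamma_n\to(x,y)$ such that $\gamma_n^{-1}x$ converges to a point other than $y$. The fixed points $\gamma^\pm$ of a loxodromic are not parabolic.

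Let $|\cdot|_\Pc$ be the word-length for $S\cup\bigcup_{P\in\Pc}P$. Then $|\cdot|_\Pc\le|\cdot|_c$, and $|\gamma|_{\Pc,\infty}$ is bounded away from zero over all loxodromic $\gamma$ \cite[Th.\,4.25]{Osin}. Hence
\[ \text{(D$-$)}\implies\Dlm\implies\Drel\implies\text{(G)}. \]

\subsection{Geodesic words}
A {\bf letter} is a non-trivial element of $S\cup\bigcup_{P\in\Pc}P$. A product $g_1\cdots g_k$ is {\bf geodesic} if $|g_1\cdots g_k|_c=\sum|g_i|_c$, and a {\bf geodesic word} is a geodesic product of letters. Listing the group elements on a geodesic of $X$ expresses any $\gamma\in\Gamma$ as a geodesic word.

Two vertices of a horoball are joined by a {\bf preferred} geodesic of the horoball, made of at most two vertical segments and one horizontal segment of length at most $3$, and these paths are uniform quasigeodesics in $X$ \cite[Lem.\,3.10 \& 3.26]{GM}. The horoballs thus form a locally finite family of uniformly quasiconvex sets. So for each $\eps>0$ only finitely many peripheral cosets have $d_\infty$-diameter greater than $\eps$.

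\begin{lem}\label{lem:geod}\leavevmode
\begin{enumerate}[\upshape(a)]
\item Suppose $g_n^{-1}\to y$ and $h_n\to x$, with $x,y\in\bdy$. If the products $g_nh_n$ are geodesic, then $x\ne y$. Conversely, if $x\ne y$, there is $k\in\Gamma$ such that $(g_nk)(k^{-1}h_n)$ is geodesic for infinitely many $n$.
\item If $\gamma_n\to x_P$, then $\gamma_n$ is a geodesic product $p_nh_n$ with $p_n\to\infty$ in $P$. Moreover, $p_n$ is joined to $\gamma_n$ by paths in the Cayley graph whose vertices converge uniformly to $x_P$.
\item For each $R$ there is $C$ such that $|\gamma|_c\le C|\gamma|_\Pc$ whenever some geodesic $[\id,\gamma]$ lies in the $R$-neighborhood of $\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $g_nh_n$ is geodesic, the Gromov product of $g_n^{-1}$ and $h_n$ at $\id$ is zero. Conversely, if $x\ne y$, join $g_n^{-1}$ to $h_n$ by a geodesic whose excursions into horoballs are preferred. It passes boundedly close to $\id$, at a point of bounded depth, and therefore contains an element of $\Gamma$ of bounded length.

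(b) The geodesics $[\id,\gamma_n]$ fellow-travel the vertical ray to $x_P$ for longer and longer, so they go arbitrarily deep into the horoball of $P$. Let $p_n$ be the last vertex of $[\id,\gamma_n]$ in $P$. Then $p_n\to\infty$, and the group elements on $[p_n,\gamma_n]$ converge uniformly to $x_P$. Two consecutive ones are adjacent or lie in a peripheral coset other than $P$; in the second case join them inside that coset. Any fixed coset other than $P$ stays away from $x_P$, so the diameters of the cosets used tend to zero.

(c) Project $\Gamma$ to nearest points of $[\id,\gamma]$. If two elements of one peripheral coset have projections a distance $D$ apart, then the preferred path between them has a subpath of length $D-O(1)$ lying at depth at most $R+O(1)$. Thus $D\le2R+O(1)$, and right multiplication by a letter moves the projection a bounded distance.
\end{proof}

\subsection{Singular values and limit matrices}
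For an invertible matrix $A$ put $\hat A=A/\|A\|$, and let $U_i(A)$ be the span of the $i$ longest axes of the image of the unit sphere. We have $\frac{\sigma_1}{\sigma_2}(A)=\|A\|^2/\|{\wedge^2A}\|$. Whenever the terms are defined,
\begin{equation}\label{eq:U1}
\max\big\{d(U_1(AB),U_1(A)),\ d(U_1(BA),B\,U_1(A))\big\}\le\tfrac{\sigma_1}{\sigma_d}(B)\,\tfrac{\sigma_2}{\sigma_1}(A)
\end{equation}
by \cite[Lem.\,A.4 \& A.5]{BPS}.

\begin{lem}[{\cite[Lem.\,2.5 \& A.7]{BPS}}]\label{lem:BPS}
Given a finite set of invertible matrices and $C\ge1$, there is $c>0$ with the following property. If $A_1,\dots,A_n$ belong to the set and $\log\frac{\sigma_1}{\sigma_2}(A_{i+1}\cdots A_j)\ge C^{-1}(j-i)-C$ for all $0\le i<j\le n$, then
\[ \|A_1\cdots A_n\|\ge c\,\|A_1\cdots A_k\|\,\|A_{k+1}\cdots A_n\|\quad\text{for all }k. \]
\end{lem}

For a real representation $\tau\colon\Gamma\to\GL(V)$, let $\Lc(x,y)$ be the set of limits of $\hat\tau(\gamma_n)$ along sequences $\gamma_n\to(x,y)$. We call its elements {\bf limit matrices}. We say that $\tau$ is {\bf divergent} if $\frac{\sigma_1}{\sigma_2}(\tau(\gamma))\to\infty$ as $\gamma\to\infty$, or equivalently if all limit matrices have rank one.

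\begin{thm}[{\cite[Def.\,1.1, Th.\,1.7 \& Cor.\,1.9]{ZZ1}}]\label{thm:ZZ}
A representation is dominated if and only if there are continuous equivariant maps $\xi$ and $\xi^*$ from $\bdy$ to lines and to hyperplanes, with $\xi(x)\not\subset\xi^*(y)$ for $x\ne y$, such that every $T\in\Lc(x,y)$ has image $\xi(x)$ and kernel $\xi^*(y)$. Such a representation satisfies \textup{(D$\pm$)}, and hence \Dlpm.
\end{thm}

The condition on limit matrices restates what \cite{ZZ1} calls strongly dynamics-preserving. We use this description as our working definition, also when $\Gamma$ has torsion or the target is $\GL(V)$. It immediately gives (1)$\Rightarrow$(2) and (1)$\Rightarrow$(3) in Theorem \ref{thm:A}, and the ``only if'' parts of Corollary \ref{cor:B} and Theorem \ref{thm:D}.

\subsection{Generic elements}
Given $\tau$, let $\Gamma_0$ be the preimage of the identity component of the Zariski closure of $\tau(\Gamma)$. It is normal and of finite index in $\Gamma$.

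\begin{lem}\label{lem:generic}
Let $c_1,\dots,c_m$ be functions on $\Gamma_0$, none identically zero, which are polynomials in the entries of $\tau$. Let $x_j,y_j\in\bdy$ for $1\le j\le m$. Then some $f\in\Gamma_0$ satisfies $c_j(f)\ne0$ and $fx_j\ne y_j$ for all $j$.
\end{lem}

\begin{proof}
Choose a loxodromic $k\in\Gamma_0$ fixing no $y_j$. A connected algebraic group is irreducible, so there is $f\in\Gamma_0$ with $c_j(k^if)\ne0$ for all $j$ and all $0\le i\le m$. For each $j$, at most one $i$ satisfies $k^ifx_j=y_j$. Hence one of the elements $k^if$ works.
\end{proof}

The next lemma is a sequential form of a well-known consequence of \cite{AMS}; compare \cite{Tso}.

\begin{lem}\label{lem:AMS}
Let $\tau$ be semisimple and let $\gamma_n\to\infty$. After passing to a subsequence, there is $f\in\Gamma$ such that $\gamma_nf\to(x,y)$ with $x\ne y$, and $\lambda_1(\tau(\gamma_nf))\asymp\|\tau(\gamma_n)\|$.
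\end{lem}

\begin{proof}
We may assume that $\gamma_n\in\Gamma_0$, $\gamma_n\to(x,y')$ and $\hat\tau(\gamma_n)\to T$. The span of $\tau(\Gamma_0)$ is a semisimple algebra containing $T$, and its trace form is non-degenerate. So Lemma \ref{lem:generic} gives $f$ with $\tr(T\tau(f))\ne0$ and $fx\ne y'$.
\end{proof}

If $\tau$ is semisimple then so is $\wedge^2\tau$. Applying the lemma to $\wedge^2\tau$ gives a subsequence and an $f$ with $\gamma_nf\to(x,y)$, $x\ne y$, and
\begin{equation}\label{eq:AMS}
\tfrac{\sigma_1}{\sigma_2}(\tau(\gamma_n))\gtrsim\tfrac{\lambda_1}{\lambda_2}(\tau(\gamma_nf)).
\end{equation}
Under \Dlm{} this rules out $\log\frac{\sigma_1}{\sigma_2}(\tau(\gamma_n))=o(|\gamma_n|_c)$. We recover the fact \cite[Th.\,4.1]{Zhu23} that \Dlm{} implies (D$-$) for semisimple representations.

\section{Almost multiplicative representations}\label{sec:am}

\begin{defn}
A representation $\tau$ is {\bf almost multiplicative} if there is $c>0$ such that $\|\tau(gh)\|\ge c\,\|\tau(g)\|\,\|\tau(h)\|$ for all geodesic products $gh$.
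\end{defn}

By Lemma \ref{lem:geod}(a), this holds if and only if
\begin{equation}\label{eq:TT}
TT'\ne0\quad\text{whenever } T\in\Lc(x,y),\ T'\in\Lc(x',y')\text{ and } y\ne x'.
\end{equation}
In particular, dominated representations are almost multiplicative.

\begin{prop}\label{prop:crit}
A divergent, almost multiplicative representation $\tau$ satisfying \textup{(UL)} is dominated.
\end{prop}

\begin{proof}
Let $\Lambda_x$ be the set of images of the matrices in $\bigcup_y\Lc(x,y)$, and $\Lambda^*_y$ the set of kernels of those in $\bigcup_x\Lc(x,y)$. These are non-empty sets of lines and of hyperplanes, and the assignments $x\mapsto\Lambda_x$, $y\mapsto\Lambda_y^*$ are equivariant with closed graphs. By \eqref{eq:TT}, every line of $\Lambda_x$ is transverse to every hyperplane of $\Lambda^*_y$ when $x\ne y$. It remains to show that these sets are singletons. The dual representation satisfies the same hypotheses, so it suffices to treat $\Lambda_x$.

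If $x$ is conical, choose $\gamma_n\to(x,y)$ with $\gamma_n^{-1}x\to z\ne y$ and $\hat\tau(\gamma_n)\to T$. For $\ell\in\Lambda_x$, the lines $\tau(\gamma_n)^{-1}\ell$ accumulate only in $\Lambda_z$, hence away from $\ker T$. Applying $\tau(\gamma_n)$ gives $\ell=\im T$.

If $\gamma_n\to x_P$, write $\gamma_n=p_nh_n$ as in Lemma \ref{lem:geod}(b). By almost multiplicativity, any limit of $\hat\tau(\gamma_n)$ is a non-zero multiple of a limit of $\hat\tau(p_n)\hat\tau(h_n)$. By (UL) its image is $\xi(x_P)$.
\end{proof}

\begin{prop}\label{prop:idem}
Let $\tau$ be almost multiplicative and satisfy \textup{(G)}. If $\tau|_P$ is divergent for each $P\in\Pc$, then $\tau$ is divergent.
\end{prop}

\begin{proof}
Put $r(\gamma)=\frac{\sigma_2}{\sigma_1}(\tau(\gamma))\le1$. Since $\|{\wedge^2\tau}\|$ is submultiplicative, $r(gh)\le c^{-2}r(g)r(h)$ for geodesic products. So $r(w)\ge c^4r(\gamma)$ for every subword $w$ of a geodesic word for $\gamma$.

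Suppose that $r$ is bounded below on an infinite set. By the hypothesis on $\Pc$, geodesic words for its elements use only finitely many letters. K\"onig's lemma gives $\delta>0$ and an infinite sequence of letters $s_1,s_2,\dots$ such that every $g_{m,n}=s_{m+1}\cdots s_n$ is a geodesic word with $r(g_{m,n})\ge\delta$. By a diagonal argument, there is an infinite set of indices along which the following limits exist:
\begin{align*}
(x_m,y_m,E_m)&=\lim_{n\to\infty}\big(g_{m,n},\,g_{m,n}^{-1},\,\hat\tau(g_{m,n})\big),\\
(x,y,E)&=\lim_{m\to\infty}(x_m,y_m,E_m).
\end{align*}
For $l<m<n$ we have $\hat\tau(g_{l,m})\hat\tau(g_{m,n})\in[c,1]\cdot\hat\tau(g_{l,n})$. Letting $n$, then $m$, then $l$ tend to infinity gives $E^2=tE$ for some $t\in[c,1]$. As $\sigma_2(E)\ge\delta$, the matrix $E/t$ is a projection of rank at least two. Thus $\lambda_1(E)=\lambda_2(E)>0$.

The pair $(y,x)$ is a limit of pairs $(g_{l,m}^{-1},g_{m,n})$, so $x\ne y$ by Lemma \ref{lem:geod}(a). Choose $\gamma_k$ among the $g_{m,n}$ with $\gamma_k\to(x,y)$ and $\hat\tau(\gamma_k)\to E$. These elements are eventually loxodromic and $\frac{\lambda_1}{\lambda_2}(\tau(\gamma_k))\to1$, contradicting (G).
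\end{proof}

\section{Characterizations using eigenvalue gaps}\label{sec:gaps}

Condition (G) already singles out one irreducible piece of a representation.

\begin{prop}\label{prop:dominant}
If $\rho$ satisfies \textup{(G)}, then one of its composition factors $\tau$ satisfies $\lambda_1(\tau(\gamma))=\lambda_1(\rho(\gamma))$ for every loxodromic $\gamma$. This factor is strongly irreducible, has dimension at least $2$, and satisfies $\|\tau(\gamma)\|\asymp\|\rho^{ss}(\gamma)\|$.
\end{prop}

The proof is postponed to the end of the section. We call $\tau$ the {\bf dominant factor} and put $\phi(\gamma)=\|\tau(\gamma)\|$.

\begin{prop}\label{prop:lift}
Suppose $\rho$ satisfies \textup{(G)} and \textup{(UL)}, its dominant factor is almost multiplicative, and $\|\rho(p)\|\lesssim\phi(p)$ on each $P\in\Pc$. Then $\rho$ is dominated.
\end{prop}

\begin{proof}
In a suitable orthonormal basis $\rho$ is block upper triangular, with irreducible diagonal blocks $\tau_i$ and off-diagonal blocks $\rho_{ij}$. Write $\rho^{ss}=\tau\oplus\rho'$. Since $\|\rho^{ss}\|\asymp\phi$, the representation $\rho^{ss}$ is almost multiplicative. As $\wedge^2\rho^{ss}$ is the block diagonal part of $\wedge^2\rho$, we have
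\[ \|{\wedge^2\rho^{ss}(p)}\|\le\|{\wedge^2\rho(p)}\|=o(\phi(p)^2)\quad\text{as }p\to\infty\text{ in }P. \]
By Proposition \ref{prop:idem}, $\rho^{ss}$ is divergent. Hence $\psi=\|\rho'\|/\phi$ tends to $0$ at infinity. Also $\psi(gh)\lesssim\psi(g)\psi(h)$ for geodesic products. Cutting words into long subwords, we find $\theta<1$ such that $\psi\lesssim\theta^n$ on geodesic words with $n$ letters.

Now let $\gamma=s_1\cdots s_n$ be a geodesic word, and multiply out $\rho(s_1)\cdots\rho(s_n)$. Each block of the result is a sum of terms
\[ \tau_{i_0}(w_0)\,\rho_{i_0i_1}(t_1)\,\tau_{i_1}(w_1)\cdots\rho_{i_{k-1}i_k}(t_k)\,\tau_{i_k}(w_k), \]
where $i_0<\dots<i_k$, so that $k<d$, and $w_0t_1w_1\cdots t_kw_k$ is a division of the word into single letters $t_j$ and possibly empty subwords $w_j$. By hypothesis $\|\rho(t)\|\lesssim\phi(t)$ for all letters $t$. So such a term has norm $\lesssim\theta^N\phi(\gamma)$, where $N$ counts the letters in those $w_j$ for which $\tau_{i_j}$ is not dominant. At most one $w_j$ is left out of this count, and the lengths of the others determine the division. Summing geometric series gives $\|\rho(\gamma)\|\lesssim\phi(\gamma)$.

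Thus $\|\rho\|\asymp\phi$, and $\rho$ is almost multiplicative. It is divergent by Proposition \ref{prop:idem}, and dominated by Proposition \ref{prop:crit}.
\end{proof}

For $x\in Z$, choose a unit vector $v_x\in\xi(x)$ and a unit covector $\alpha_x$ with kernel $\xi^*(x)$.

\begin{lem}\label{lem:pairing}
Suppose $\rho$ satisfies \textup{(G)} and \textup{(UL)}, and $\alpha_y(v_x)\ne0$ for all distinct $x,y\in Z$. For every finite $E\subset\bdy$ there is a finite $A\subset Z\smallsetminus E$ such that
\[ \phi(\gamma)\asymp\max_{a,b\in A}|\alpha_b(\rho(\gamma)v_a)|. \]
Moreover, $\|\rho(p)\|\lesssim\phi(p)$ on each $P\in\Pc$.
\end{lem}

\begin{proof}
Let $V$ be the span of the $v_x$, let $W=\bigcap_{x\in Z}\xi^*(x)$, and let $\rho_0$ be the representation on $V/(V\cap W)\ne0$. For $x\in Z$, put $\bar x=x$ if $x$ is parabolic, and $\bar x=h^-$ if $x=h^+$. Up to sign $v_x\otimes\alpha_{\bar x}$ is a limit matrix, so it preserves every invariant subspace. An invariant subspace $U\not\subset W$ therefore contains some $v_x$, and with it every $v_{\gamma x}$. Then no $\alpha_y$ vanishes on $U$, and so $U\supset V$. Hence $\rho_0$ is irreducible.

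To see that $\rho_0$ is the dominant factor, it suffices to find one loxodromic whose top eigenvalue occurs in $\rho_0$. If $\Pc=\varnothing$, use $h$ with $h^+\in Z$, noting that $v_{h^+}\in V\smallsetminus W$. Otherwise let $x=x_P$, fix $f\notin P$, and let $p\to\infty$ in $P$. Then $pf$ is eventually loxodromic, and $\pm\hat\rho(p)\rho(f)$ converges to $(v_x\otimes\alpha_x)\rho(f)$. This rank-one matrix has the non-zero eigenvalue $\alpha_x(\rho(f)v_x)$ on $v_x\in V\smallsetminus W$. So $pf$ works for large $p$.

The displayed estimate now holds for any finite $A\subset Z$ such that the $v_a$ span $V$ and the $\xi^*(a)$ intersect in $W$. This property of $A$ is preserved by $\Gamma$, and by Lemma \ref{lem:generic} some translate of $A$ misses $E$. Finally, for $a\in Z\smallsetminus\{x_P\}$, (UL) gives $|\alpha_a(\rho(p)v_a)|\asymp\|\rho(p)\|$ for large $p\in P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
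Lemma \ref{lem:pairing} applies under (2), and under (3) if $\Pc\ne\varnothing$. By Proposition \ref{prop:lift}, it therefore suffices in each case to show that $\tau$ is almost multiplicative.

\smallskip
(2)$\Rightarrow$(1). Suppose the products $g_nh_n$ are geodesic and $\phi(g_nh_n)=o(\phi(g_n)\phi(h_n))$. Both factors must tend to infinity, so we may assume $g_n\to(x,y)$ and $h_n\to(x',y')$, with $y\ne x'$. Apply Lemma \ref{lem:pairing} with $E=\{x,y'\}$. Along a subsequence there are $a,b\in A$ with
\begin{equation}\label{eq:ab}
\|\rho(h_n)v_a\|\gtrsim\phi(h_n),\qquad\|\alpha_b\circ\rho(g_n)\|\gtrsim\phi(g_n).
\end{equation}
Since $h_na\to x'$ and $g_n^{-1}b\to y$, (UT) gives the contradiction
\[ \phi(g_nh_n)\gtrsim|\alpha_b(\rho(g_nh_n)v_a)|\gtrsim\phi(g_n)\phi(h_n)\,|\alpha_{g_n^{-1}b}(v_{h_na})|\gtrsim\phi(g_n)\phi(h_n). \]

(3)$\Rightarrow$(1). We first claim that there is $R>1$ such that
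\begin{equation}\label{eq:deep}
\phi(gph)\gtrsim\phi(g)\phi(p)\phi(h)
\end{equation}
for all geodesic products $gph$ in which $p$ is a letter with $|p|_c\ge R$. Otherwise the ratio of the two sides tends to zero along geodesic products $g_np_nh_n$ with $p_n\to\infty$ in some $P$. We may assume that each of $g_n$ and $h_n$ is constant, or converges to the boundary together with its inverse. By Lemma \ref{lem:geod}(a), neither $g_n^{-1}$ nor $h_n$ converges to $x_P$. So for $a$ outside a set $E$ of at most two points, $h_na$ and $g_n^{-1}a$ do not accumulate at $x_P$. Choose $A$ for this $E$, and $a,b\in A$ as in \eqref{eq:ab}. By (UL),
\[ \frac{|\alpha_b(\rho(g_np_nh_n)v_a)|}{\|\alpha_b\circ\rho(g_n)\|\,\|\rho(p_n)\|\,\|\rho(h_n)v_a\|}=|\alpha_{g_n^{-1}b}(v_{x_P})|\,|\alpha_{x_P}(v_{h_na})|+o(1). \]
The right side is bounded below by (CT). This contradiction proves the claim.

Call a geodesic word {\bf shallow} if all its letters have $|\cdot|_c<R$. We claim next that $\tau$ satisfies the inequality (D$-$) on shallow words. Otherwise there are shallow words $\gamma_n\to\infty$ with $\log\frac{\sigma_1}{\sigma_2}(\tau(\gamma_n))=o(|\gamma_n|_c)$. Take $f$ as in \eqref{eq:AMS}. By stability of quasigeodesics, the geodesics $[\id,(\gamma_nf)^k]$ lie in a fixed neighborhood of $\Gamma$ for all $k$ and all large $n$. Since $\tau$ is dominant, \Drel{} and Lemma \ref{lem:geod}(c) give
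\[ \log\tfrac{\lambda_1}{\lambda_2}(\tau(\gamma_nf))\ge\mu|\gamma_nf|_{\Pc,\infty}\gtrsim|\gamma_nf|_{c,\infty}=|\gamma_n|_c+O(1), \]
contradicting \eqref{eq:AMS}. By Lemma \ref{lem:BPS}, it follows that $\phi(ww')\gtrsim\phi(w)\phi(w')$ whenever $ww'$ is shallow.

Finally, let $gh$ be any geodesic product. Write $g=g'pw$ and $h=w'qh'$ as geodesic words, where $p$ is the last letter of $g$, and $q$ the first letter of $h$, of length at least $R$. Omit $g'p$ or $qh'$ if there is no such letter. Two applications of \eqref{eq:deep} give
\[ \phi(gh)\gtrsim\phi(g')\phi(p)\phi(ww')\phi(q)\phi(h')\gtrsim\phi(g)\phi(h).\qedhere \]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:B}]
Continuous transverse limit maps satisfy (UT) by compactness, so Theorem \ref{thm:A} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
If $\rho$ is dominated, then so is $\rho^{ss}$ \cite{ZZ2}. Moreover, for fixed $f\notin P$, transversality gives $\|\rho(p)\|\asymp|\tr\rho(pf)|\lesssim\|\rho^{ss}(p)\|$ for large $p\in P$. Conversely, if $\rho^{ss}$ is dominated, then $\rho$ satisfies (G), and its dominant factor is almost multiplicative because $\phi\asymp\|\rho^{ss}\|$. Now apply Proposition \ref{prop:lift}.
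\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dominant}]
Refine a composition series for $\Gamma$ to one for $\Gamma_0$. The top eigenvalue of each loxodromic in $\Gamma_0$ occurs in exactly one factor. Let $\tau_1,\dots,\tau_r$ be the factors arising in this way, and let $\gamma_j\in\Gamma_0$ be a loxodromic whose top eigenvalue occurs in $\tau_j$. Suppose $r\ge2$, and define
\[ L(\gamma)=\big(\log\lambda_1(\tau_i(\gamma))\big)_{i=1}^r,\qquad\Delta(L)=L_1-\max_{i\ge2}L_i. \]
The function $\Delta$ is Lipschitz and positively homogeneous. By (G), $|\Delta(L(\gamma))|\ge\mu$ for every loxodromic $\gamma\in\Gamma_0$. We will contradict this.

Along a subsequence, $\hat\tau_i(\gamma_j^n)\to T_{ij}$ for all $i,j$, and $T_{ii}$ has rank one. Using irreducibility of the $\tau_i$ and Lemma \ref{lem:generic}, choose $f_1,\dots,f_r\in\Gamma_0$ one after another so that each $T_{i1}\tau_i(f_1)\cdots T_{ir}\tau_i(f_r)$ has rank one and non-zero trace, and so that $f_j\gamma_{j+1}^+\ne\gamma_j^-$, with indices modulo $r$. For large $n_1,\dots,n_r$ in the subsequence, $\gamma_1^{n_1}f_1\cdots\gamma_r^{n_r}f_r$ is loxodromic and proximal in every $\tau_i$, and its value under $L$ is $\sum n_jL(\gamma_j)+o(\sum n_j)$. Taking $n_1$, respectively $n_2$, much larger than the other exponents, we obtain loxodromics $g,h\in\Gamma_0$, proximal in every $\tau_i$, with
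\[ \Delta(L(g))>0>\Delta(L(h)). \]

Let $\Pi_i$ and $\Pi_i'$ be the spectral projections onto the top eigenlines of $\tau_i(g)$ and $\tau_i(h)$. In the same way choose $f,f'\in\Gamma_0$ with $fh^+\ne g^-$ and $f'g^+\ne h^-$, such that every $B_i=\log|\tr(\Pi_i\tau_i(f)\Pi_i'\tau_i(f'))|$ is finite. For fixed $k$ and $a_1,\dots,a_k,b\to\infty$, the element $w=\prod_{j=1}^kg^{a_j}fh^bf'$ is eventually loxodromic, and
\[ L(w)=(a_1+\dots+a_k)L(g)+kb\,L(h)+kB+o(1). \]
For each large integer $b$, the intermediate value theorem gives a real $a>0$ with $\Delta(aL(g)+bL(h)+B)=0$, and $a\to\infty$ as $b\to\infty$. Fix an integer $Q\ge1$. By Dirichlet's theorem there are integers $1\le k\le Q$ and $m$ with $|ka-m|\le1/Q$. Write $m=a_1+\dots+a_k$ with integers $a_j$ differing by at most one. Then, as $b\to\infty$,
\[ |\Delta(L(w))|\le2\|L(g)\|_\infty/Q+o(1). \]
For large $Q$ this is eventually less than $\mu$. Hence $r=1$.

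Let $\tau$ be the factor for $\Gamma$ containing $\tau_1$. Passing to powers, we see that it contains the top eigenvalue of every loxodromic. By Clifford's theorem, $\tau|_{\Gamma_0}$ is a direct sum of $\Gamma$-conjugates of $\tau_1$. Each has spectral radius $\lambda_1(\rho(\gamma))$ at every loxodromic $\gamma\in\Gamma_0$, so by (G) there is only one summand. Thus $\tau$ is strongly irreducible. If it were one-dimensional, we would have $\lambda_1(\rho(\gamma))\lambda_1(\rho(\gamma^{-1}))=1$ for loxodromic $\gamma$, contrary to (G). Finally, by Lemma \ref{lem:AMS}, every sequence $\gamma_n\to\infty$ has a subsequence along which
\[ \|\rho^{ss}(\gamma_n)\|\asymp\lambda_1(\rho(\gamma_nf))=\lambda_1(\tau(\gamma_nf))\lesssim\|\tau(\gamma_n)\|. \]
This gives $\|\rho^{ss}\|\asymp\|\tau\|$.
\end{proof}

\section{Gaps imply the peripheral conditions in dimension three}\label{sec:three}

We now prove Theorem \ref{thm:D}. Let $\rho$ be semisimple and satisfy \Dlpm, and hence (D$-$). Suppose first that its dominant factor $\tau$ is two-dimensional. Being strongly irreducible and proximal, $\tau$ has Zariski-dense image in $\mathrm{PGL}(2,\real)$. So $\Sym^2\tau\otimes(\det\tau)^{-1}$ is a strongly irreducible representation into $\SL(3,\real)$, and it satisfies \Dlpm. If it is dominated then so is $\tau$, since projectively its limit matrices are the symmetric squares of those of $\tau$. Then $\rho$ is dominated too: it is divergent and $\|\rho\|\asymp\|\tau\|$, so its limit matrices are those of $\tau$, extended by zero.

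We may therefore assume that \emph{$\rho\colon\Gamma\to\SL(3,\real)$ is strongly irreducible}. By Theorem \ref{thm:A} it suffices to verify (UL) and (CT). The hypotheses and these conclusions are unaffected by conjugating or dualizing $\rho$.

In this section a flag is a point of $\proj(\real^3)$ together with a projective line through it, and two flags are transverse if the point of neither lies on the line of the other. The group $\Gamma$ acts on flags through $\rho$. By (D$-$), the flag $F(\gamma)=(U_1(\rho(\gamma)),U_2(\rho(\gamma)))$ is defined for all but finitely many $\gamma$. Let $\Fc_x$ be the set of limits of $F(\gamma_n)$ along sequences $\gamma_n\to x$, and let $\Lambda_x\subset\proj(\real^3)$ be the closed set formed by the points of these flags.

Let $Y$ be the set of fixed points of loxodromics. For $z=h^+\in Y$, let $F_z$ be the attracting flag of $\rho(h)$. By Lemma \ref{lem:generic} and strong irreducibility, we can always choose $z\in Y$ outside a given finite set and with $F_z$ transverse to finitely many given flags.

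\begin{lem}\label{lem:shadow}
If $\gamma_n\to(x,y)$ and $z\in Y\smallsetminus\{y\}$, then $d(\gamma_nF_z,F(\gamma_n))\to0$.
\end{lem}

\begin{proof}
Let $z=h^+$. As $z\ne y$, we have $|\gamma_nh^k|_c\ge|\gamma_n|_c+k|h|_{c,\infty}-O(1)$, uniformly in $n$ and $k\ge0$. By (D$-$), and \eqref{eq:U1} applied to $\rho$ and its dual,
\[ \sum_{k\ge0}d\big(F(\gamma_nh^k),F(\gamma_nh^{k+1})\big)\to0\quad\text{as }n\to\infty. \]
For fixed $n$, the flags $F(\gamma_nh^k)$ converge to $\gamma_nF_z$.
\end{proof}

\begin{lem}\label{lem:wall}
Let $z_1,\dots,z_m\in Y$, and let $\Omega$ be the set of flags transverse to every $F_{z_i}$. Let $s\in\Gamma$ and $P\in\Pc$. For all $g\in\Gamma$ close enough to $x_P$, the flags $F(g)$ and $F(gs)$ lie in one connected component of $\Omega$.
\end{lem}

\begin{proof}
Suppose this fails along $g_n\to x_P$. We may assume that $g_n^{-1}$ converges and that $F(g_n^{-1})\to F'$. By Lemma \ref{lem:shadow}, $g_n^{-1}F_{z_i}\to F'$ for all $i$. Write $F^\perp$ for the flag of orthogonal complements of $F$, which is transverse to $F$. The singular value decomposition gives $\gamma^{-1}F(\gamma)=F(\gamma^{-1})^\perp$. Together with \eqref{eq:U1}, this shows that
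\[ g_n^{-1}F(g_n)\to F'^\perp\quad\text{and}\quad g_n^{-1}F(g_ns)\to s\,(s^{-1}F')^\perp. \]
Both limits lie in the connected open set of flags transverse to $F'$. Choose a compact connected subset $K$ of that set containing neighborhoods of both. For large $n$, the connected set $g_nK$ lies in $\Omega$ and contains $F(g_n)$ and $F(g_ns)$, a contradiction.
\end{proof}

If the lines of three of the $F_{z_i}$ are not concurrent, then they cut $\proj(\real^3)$ into four triangles, and each component of $\Omega$ projects into one of them. The closure of such a triangle contains no projective line.

The description of the $\ints^2$ subgroups in the next proof is a special case of a theorem of Douba--Tsouvalas \cite{DT}.

\begin{lem}\label{lem:cyclic}
Each $P\in\Pc$ has a normal subgroup $\langle u\rangle\cong\ints$ of finite index with $\rho(u)$ unipotent, and \textup{(UL)} holds.
\end{lem}

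\begin{proof}
By (D$-$), $\rho$ has finite kernel and discrete image. By \Dlp, all eigenvalues of elements of $\rho(P)$ have modulus one. An element with a non-real eigenvalue is diagonalizable, hence of finite order by discreteness. So all these eigenvalues are roots of unity, and a neat subgroup of finite index in $\rho(P)$ \cite[Th.\,6.11]{Rag} is unipotent. We may take it to be upper triangular.

If this subgroup is not cyclic, it contains a copy of $\ints^2$, which is a lattice in $\exp\mathfrak n$ for a two-dimensional abelian algebra $\mathfrak n$. Necessarily $\mathfrak n=\langle E_{13},M\rangle$ with $M=bE_{12}+cE_{23}$. If $bc\ne0$, then $\exp\mathfrak n$ contains the matrices $I+tM$, which have $\sigma_1\asymp\sigma_2$. Since the lattice is cocompact, this contradicts divergence. So, after dualizing if necessary, our $\ints^2$ is a lattice of translations of an affine chart. The points $U_1$ of its elements then accumulate on the entire line at infinity. But $\ints^2$ is one-ended, so by Lemma \ref{lem:wall} all but finitely many of these points lie in one triangle. This is a contradiction.

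We thus obtain $u$, with $\rho(u)=\exp N$ for a nilpotent $N\ne0$. The last non-zero power of $N$ has rank one and is the projective limit of $\rho(u^n)$ as $|n|\to\infty$. Its image and kernel are $P$-invariant, because $P$ conjugates $N$ to $\pm N$. This gives (UL).
\end{proof}

Fix $P$ and $u$, and let $F_u=(\xi(x_P),\xi^*(x_P))$, so that $F(p)\to F_u$ as $p\to\infty$ in $P$. Applying Lemma \ref{lem:wall} along the paths of Lemma \ref{lem:geod}(b), we find:
\begin{equation}\label{eq:trap}
\text{if $F_u$ lies in a component $\Omega_0$ of $\Omega$, then }\Fc_{x_P}\subset\overline{\Omega_0}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Suppose (CT) fails at $P$. The flag of a parabolic point $x$ belongs to $\Fc_x$, and $x\mapsto\Fc_x$ has closed graph. So there are $x\ne x_P$ and $F\in\Fc_x$ with $F$ not transverse to $F_u$. Choose $g_n\to(x,y)$ with $F(g_n)\to F$ and with $g_n^{-1}F_u$ convergent. Choose $z\in Y\smallsetminus\{y\}$ with $F_z$ transverse both to $\lim g_n^{-1}F_u$ and to $F_u$, and put $F_n=g_nF_z$. Note that $u^{a_n}g_n\to(x_P,y)$ whenever $|a_n|\to\infty$. By the choice of $z$ and Lemma \ref{lem:shadow}:
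\begin{enumerate}[(i)]
\item $F_n\to F$, and $F_n$ is transverse to $F_u$ for large $n$;
\item if $a_n\in\ints$ and $|a_n|\to\infty$ along a subsequence, then all limits of $u^{a_n}F_n$ along that subsequence lie in $\Fc_{x_P}$.
\end{enumerate}
We use coordinates $(X_1,X_2,X_3)$ in which $F_u=([e_1],\{X_3=0\})$, and distinguish the two Jordan types of $N$.

\smallskip
\emph{Case 1: $N^2=0$.} We may take $u^a(X_1,X_2,X_3)=(X_1+aX_3,X_2,X_3)$. Dualizing first if necessary, we may also assume that the point of $F$ lies on $\{X_3=0\}$.

Let the line of $F_z$ be $\ker\alpha$, with $\alpha(e_1)=1$. The lines of $u^{\pm k}F_z$ are $\{\alpha=\pm kX_3\}$, so \eqref{eq:trap} gives $\Lambda_{x_P}\subset\{k|X_3|\le|\alpha|\}$ for every $k$. By \eqref{eq:trap} again, $\Lambda_{x_P}$ lies in a closed triangle. Hence $\Lambda_{x_P}$ is a proper closed subset of the line $\{X_3=0\}$.

Represent the point of $F_n$ by $(b_n,c_n,\eps_n)\to(b,c,0)\ne0$, where $\eps_n\ne0$ by (i). If $c_n/\eps_n$ is bounded along a subsequence, then $b\ne0$. Taking $a_n$ to be an integer nearest to $-b_n/\eps_n$, we obtain from (ii) a point of $\Lambda_{x_P}$ off the line $\{X_3=0\}$. If instead $|c_n/\eps_n|\to\infty$, fix $t\in\real$ with $tc\ne b$ and take $a_n$ nearest to $(tc_n-b_n)/\eps_n$. Then (ii) gives $[t:1:0]\in\Lambda_{x_P}$, so $\Lambda_{x_P}$ is the whole line. Both conclusions are impossible.

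\smallskip
\emph{Case 2: $N^2\ne0$.} We may take
\[ u^a(X_1,X_2,1)=(X_1+aX_2+\tfrac12a^2,\,X_2+a,\,1), \]
and we use this formula for all real $a$. The flags transverse to $F_u$ are parametrized by $\real^3$: let $\Phi(t,r,m)$ consist of the point $(\frac12(t^2+r),t)$ of the chart $\{X_3=1\}$ and the line through it with direction $(t+m,1)$. With $D_k=\mathrm{diag}(k^2,k,1)$,
\[ u^a\Phi(t,r,m)=\Phi(t+a,r,m),\qquad D_k\Phi(t,r,m)=\Phi(kt,k^2r,km). \]

We claim that $\Fc_{x_P}=\{F_u\}$. Write $u^{\pm k}F_z=(q_\pm,L_\pm)$. As $k\to\infty$, the flags $D_k^{-1}u^{\pm k}F_z$ converge to $\Phi(\pm1,0,0)$. These have points $[1:\pm2:2]$, and their lines meet at $[1:0:-2]$. The triangle positively spanned by $(1,\pm2,2)$ and $(1,0,-2)$ lies in $\{X_1\ne0\}$ and contains $[e_1]$ in its interior. Its side joining the first two vertices misses $\{X_3=0\}$. Perturbing it and applying $D_k$, we obtain for large $k$ a triangle $\Delta_k$ with vertices $q_+$, $q_-$ and $L_+\cap L_-$ and with the same properties. These triangles shrink to $[e_1]$.

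Consider the flags whose point is interior to $\Delta_k$ and whose line misses the side $[q_-,q_+]$. They form an open set containing $F_u$. This set is also closed in the set $\Omega$ of flags transverse to both $u^{\pm k}F_z$. Indeed, the line of a limit flag in $\Omega$ avoids $q_\pm$, so if it met the side it would cross it, and nearby lines would too. The point of the limit flag is therefore not on that side, and it is not on $L_\pm$ either. Now \eqref{eq:trap} gives $\Lambda_{x_P}\subset\Delta_k$ for all large $k$, so $\Lambda_{x_P}=\{[e_1]\}$. The same argument for the dual representation proves the claim.

Write $F_n=\Phi(t_n,r_n,m_n)$. The point of $u^aF_n$ lies on $\{X_1=0\}$, respectively its line passes through $[e_3]$, exactly when
\[ (a+t_n)^2=-r_n,\qquad\text{respectively}\qquad(a+t_n+m_n)^2=r_n+m_n^2. \]
Both are closed conditions on flags which $F_u$ does not satisfy, and $u^a$ fixes $F_u$ for $a\in[0,1]$. By (ii) and the claim, the real roots $a$ of these equations are bounded independently of $n$.

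If $r_n>0$, the second equation has real roots, which bounds $t_n+m_n$ and $r_n+m_n^2$. If $r_n\le0$, the first has real roots, which bounds $t_n$ and $r_n$; then either $m_n^2<-r_n$, or the second equation bounds $t_n+m_n$. In every case $(t_n,r_n,m_n)$ is bounded. So $F=\lim F_n$ is transverse to $F_u$, a contradiction.
\end{proof}

\section{Examples}\label{sec:eg}

The first two examples rest on a ping-pong estimate.

\begin{lem}\label{lem:cone}
Let $e$ be a unit vector, and let $\mathcal K$ be a compact set of matrices $e\otimes\beta$ with $\beta(e)\ne0$. For every sufficiently small neighborhood $O$ of $[e]$, there are $c>0$ and a neighborhood $\mathcal U$ of $\mathcal K$ such that invertible matrices $B_1,\dots,B_k$ with all $\hat B_j\in\mathcal U$ satisfy $B_jO\subset O$ and
\[ \tfrac{\sigma_1}{\sigma_2}(B_1\cdots B_k)\ge\prod_{j=1}^kc^2\,\tfrac{\sigma_1}{\sigma_2}(B_j). \]
\end{lem}

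\begin{proof}
For small $O$ there is $c>0$ with $\|Tv\|\ge2c\|v\|$ for all $T\in\mathcal K$ and $[v]\in O$. If $\mathcal U$ is small, then $B_jO\subset O$ and $\|B_jv\|\ge c\|B_j\|\|v\|$ for $[v]\in O$. Hence $\|B_1\cdots B_k\|\ge\prod c\|B_j\|$, whereas $\|{\wedge^2(B_1\cdots B_k)}\|\le\prod\|{\wedge^2B_j}\|$.
\end{proof}

\begin{eg}[Proof of Theorem \ref{thm:E}]\label{eg:four}
Let $u=\exp N\in\SL(4,\real)$, where $Ne_1=0$ and $Ne_j=e_{j-1}$ for $j>1$. Let $t$ have eigenvalues $8,2,\frac12,\frac18$ on the respective eigenvectors
\[ w_1=e_2,\qquad w_2=e_4,\qquad w_3=e_3,\qquad w_4=e_1-e_2-e_3-e_4. \]
The dual basis $(\beta_i)$ satisfies $\beta_i(e_1)=1$ for all $i$. As $|a|,|n|\to\infty$, the matrix $B=u^at^n$ equals
\begin{align*}
&a\,e_1\otimes\big(8^n\beta_1+\tfrac16\,2^na^2\beta_2\big)+o(8^n|a|+2^n|a|^3)&&\text{for }n>0,\\
&{-\tfrac16}\,8^{|n|}a^3\,e_1\otimes\beta_4+o(8^{|n|}|a|^3)&&\text{for }n<0.
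\end{align*}
The coefficients of $\beta_1$ and $\beta_2$ have the same sign. So $\hat B$ accumulates only on a compact set $\mathcal K$ as in Lemma \ref{lem:cone}, with $e=e_1$.

The vector $u^a(e_i\wedge e_j)$ is a polynomial in $a$ of degree at most $i+j-3$. Thus $u^a(w_1\wedge w_j)$ has degree at most $3$, and $\wedge^2u^a$ has degree at most $4$. For $n>0$ this gives $\|{\wedge^2B}\|\lesssim16^n|a|^3+a^4$. On the other hand $\|B\|^2\gtrsim4^na^6$, and
\[ \|B\|^2\gtrsim(8^n|a|)^{5/4}(2^n|a|^3)^{3/4}=16^n|a|^3\,(2^n|a|)^{1/2}. \]
For $n<0$ we have $\|{\wedge^2B}\|\lesssim16^{|n|}a^4$ and $\|B\|^2\asymp64^{|n|}a^6$. In both cases
\[ \tfrac{\sigma_1}{\sigma_2}(u^at^n)\gtrsim(2^{|n|}|a|)^{1/2}\quad\text{for large }|a|,|n|. \]

Define $\rho(\mathsf u)=u^M$ and $\rho(\mathsf t)=t^M$. Choose $O$ in Lemma \ref{lem:cone} so small that $\frac12<\beta_2/\beta_4<2$ on $O$. For $M$ large enough, the lemma gives
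\[ \tfrac{\sigma_1}{\sigma_2}\big(\rho(\mathsf u^{a_1}\mathsf t^{n_1}\cdots\mathsf u^{a_k}\mathsf t^{n_k})\big)\ge\prod_j(2^{|n_j|}|a_j|)^{1/2} \]
for all non-zero integers $a_j,n_j$. Every element of $\Gamma$ takes this form after multiplication by at most one generator on each side, and $|\mathsf u^a\mathsf t^n|_c\lesssim|n|+\log|a|$. Hence (D$-$) holds. Polynomial growth of $u^a$ gives $\log\|\rho(s)^{\pm1}\|\lesssim|s|_c$ for all letters $s$, and hence (D$+$). Passing to powers gives \Dlpm.

Condition (UL) holds with $\xi(x_P)=[e_1]$ and $\xi^*(x_P)=\ker e_4^*$, where $e_4^*=\beta_2-\beta_4$. For $\gamma\notin\langle\mathsf u\rangle$, the normal form of $\gamma$ shows that
\[ e_4^*(\rho(\gamma)e_1)=e_4^*(t^nv)=2^n\beta_2(v)-8^{-n}\beta_4(v) \]
for some $n\ne0$ and $[v]\in O$. This is non-zero by the choice of $O$. So distinct parabolic points have transverse flags. However, the attracting line $[e_2]$ of $\rho(\mathsf t)$ lies in $\xi^*(x_P)$, although $\mathsf t^+\ne x_P$. By Theorem \ref{thm:ZZ}, $\rho$ is not dominated.

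A non-zero subspace invariant under $u^M$ contains $e_1=\sum w_i$. If it is also invariant under $t^M$, it contains every $w_i$. Thus $\rho$ is irreducible. For $d>4$, add a trivial summand. Since $\sigma_1^4\ge(\sigma_1/\sigma_2)^3$ in $\SL(4,\real)$, condition (D$-$) persists, as do the other properties in the theorem.
\end{eg}

\begin{eg}[Gaps do not imply unique limits]\label{eg:five}
Let $(a,b)\in\ints^2$ act by translation of the variables on the space of polynomials spanned by $1,x,y,x^2,y^2$. With $R=\|(a,b)\|$, the resulting matrix is
\[ p_{a,b}=1\otimes(a^2\kappa+b^2\kappa')+O(R), \]
where $\kappa$ and $\kappa'$ read off the coefficients of $x^2$ and $y^2$. In particular $\|{\wedge^2p_{a,b}}\|\lesssim R^3$. Let $t$ have eigenvalues $4,2,1,\frac12,\frac14$ on a basis $(w_i)$ with $w_1=x^2+y^2$, $w_5=x^2+2y^2$ and $\sum w_i=1$, and let $(\beta_i)$ be the dual basis.

As $R,|n|\to\infty$, the matrix $p_{a,b}t^n$ has norm $\asymp R^24^{|n|}$, accumulates projectively only at $1\otimes\beta_1$ and $1\otimes\beta_5$, and has $\frac{\sigma_1}{\sigma_2}\gtrsim R\,2^{|n|}$. As in Example \ref{eg:four}, for large $M$ the matrices $p_{Ma,Mb}$ and $t^M$ define an irreducible representation $\ints^2*\ints\to\SL(5,\real)$ satisfying (D$\pm$) relative to $\{\ints^2\}$. The projective limits of $p_{a,0}$ and $p_{0,b}$ have different kernels, so (UL) fails.
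\end{eg}

\begin{eg}[Theorem \ref{thm:D} needs semisimplicity]\label{eg:affine}
Let $(\Gamma,\Pc)$ be as in Theorem \ref{thm:E}, and let $j\colon\Gamma\to\SL(2,\real)$ be dominated, with $j(\mathsf u)$ unipotent. Let $\rho\colon\Gamma\to\SL(2,\real)\ltimes\real^2\subset\SL(3,\real)$ have linear part $j$ and translation part $w$, chosen so that $\rho(\mathsf u)$ has a single Jordan block. Then $\|\rho(\mathsf u^n)\|\asymp n^2$ while $\|\rho^{ss}(\mathsf u^n)\|\asymp|n|$. By Corollary \ref{cor:C}, $\rho$ is not dominated.

Condition (D$+$) holds as before, and we check (D$-$). Put $\phi=\|j\|$. Let $\gamma=s_1\cdots s_n$ be a geodesic word, and let $K=\max\phi(s_i)\lesssim\phi(\gamma)$. We have $w(\gamma)=\sum j(s_1\cdots s_{i-1})w(s_i)$ and $\|w(s_i)\|\lesssim K\phi(s_i)$. Almost multiplicativity and (D$-$) for $j$ then give $\|\rho(\gamma)^{\pm1}\|\lesssim K\phi(\gamma)\lesssim\phi(\gamma)^2$. Hence
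\[ \tfrac{\sigma_1}{\sigma_2}(\rho(\gamma))=\|\rho(\gamma)\|^2/\|\rho(\gamma)^{-1}\|\gtrsim\phi(\gamma)/K. \]
Next split the word as $gsh$ with $\phi(s)=K$. Then $\frac{\sigma_1}{\sigma_2}(\rho(s))\gtrsim K^2$, and the product of $\frac{\sigma_1}{\sigma_3}(\rho(g))$ and $\frac{\sigma_1}{\sigma_3}(\rho(h))$ is $\lesssim(\phi(\gamma)/K)^4$. So also $\frac{\sigma_1}{\sigma_2}(\rho(\gamma))\gtrsim K^6/\phi(\gamma)^4$. The two bounds together give $\frac{\sigma_1}{\sigma_2}(\rho(\gamma))\gtrsim\phi(\gamma)^{2/7}$, and (D$-$) follows.
\end{eg}

\begin{eg}[Proximality does not suffice]\label{eg:torus}
For hyperbolic groups this phenomenon was observed in \cite[Rem.\,1.4]{GGKW}. For an example with a cusp, let $j\colon\Gamma\to\SL(2,\real)$ lift the holonomy of a finite-area once-punctured torus, with length function $\ell$. By McShane--Rivin \cite{MR}, the length of the shortest multicurve in a homology class extends to a strictly convex norm on $H_1(\Gamma,\real)$. Let $\omega$ be a functional of norm one supporting the unit ball at a point of irrational slope. Then $|\omega(\gamma)|<\ell(\gamma)$ for all loxodromic $\gamma$, while $\sup\omega(\gamma)/\ell(\gamma)=1$.

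The representation $\rho=e^{-\omega/6}(j\oplus e^{\omega/2})$ into $\SL(3,\real)$ has $\log\frac{\lambda_1}{\lambda_2}=\frac12(\ell-\omega)>0$ on loxodromics. Since $\omega$ vanishes on the cusp, $\rho$ inherits (UL) and (UT) from $j$. But it fails \Dlm, so it is not dominated.
\end{eg}

\begin{rmk}\label{rmk:sharp}
Two further weakenings of Theorem \ref{thm:A} are ruled out by known examples.

The rank-one requirement in (UL) is needed, as an example from \cite[\S1.2]{ZZ1} shows. Take $j$ as in Example \ref{eg:affine}, and add a two-dimensional summand sending $\mathsf t$ to the identity and $\mathsf u$ to a non-trivial unipotent close to the identity. The eigenvalues, and the peripheral limits of $U_1$ and $U_3$, are those of the dominated representation $j\oplus1\oplus1$. However, the sum is not divergent.

Also, one cannot combine (G) with (CT). The fiber group of a closed hyperbolic $3$-manifold fibering over the circle satisfies (G) in $\SO(3,1)$, with $\Pc=\varnothing$, and is not convex cocompact.
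\end{rmk}

\end{document}
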